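\documentclass[a4paper,12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\l}{\mathfrak{l}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cd}{\operatorname{cd}_{\Q}}
\newcommand{\ctop}{c_{\mathrm{top}}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
{\theorembodyfont{\normalfont\rmfamily}
\newtheorem{rem}{Remark}
}
\newenvironment{pf}{\par\noindent\textsc{Proof}\hspace{1em}}
 {\rule{12pt}{0pt}\hfill\rule{6pt}{6pt}\par\vspace{.4\baselineskip}}

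\makeatletter
\def\section{\@startsection {section}{1}{0pt}{12pt plus 2pt
minus 2pt}{-4pt}{\bf}}
\makeatother
\numberwithin{equation}{section}

\title{Kleinian pseudo-K\"ahler space forms\\ are complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact locally symmetric symplectic manifold with Ricci-type curvature and
non-degenerate Ricci tensor is pseudo-K\"ahler, of constant non-zero
holomorphic sectional curvature. We prove, in every dimension and every
signature, that such a manifold is geodesically complete if its developing map
is injective. Equivalently, no proper open subset of an indefinite complex
projective space has a compact quotient by a properly discontinuous group of
holomorphic isometries. With no hypothesis on the developing map, we show that
completeness is decided by the cohomological dimension of the fundamental group.
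\end{abstract}

A symplectic connection on a manifold $(M,\omega)$ of dimension $2n\ge4$ has
curvature of Ricci type when the component of its curvature with zero Ricci
trace vanishes. These connections solve the variational problem of \cite{BC},
and one would like to know which compact manifolds carry one. Cahen, Gutt,
Horowitz and Rawnsley \cite{CGHR} found that the only compact homogeneous
example with finite fundamental group is $\P_n(\C)$. Homogeneity is unnecessary
in the simply connected case \cite{CS}. For an infinite fundamental group the
conclusion reached in \cite{CGHR}, in dimension $4$, is only local: the
connection is locally symmetric. This paper is about the passage from a
symmetric local model to a global one.

The symmetric models are listed in \cite{CGR}. Those with non-degenerate Ricci
tensor are $SL(n+1,\R)/GL(n,\R)$, on which no compact manifold is modelled
\cite{BL}, and the spaces
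\[
X=X^{p,q}=\{[z]\in\P(V) \mid h(z,z)>0\},\qquad p+q=n,
\]
where $h$ is a Hermitian form of signature $(p+1,q)$ on $V=\C^{n+1}$. The
Fubini--Study formula gives $X$ a pseudo-K\"ahler metric of complex signature
$(p,q)$, invariant under $G=PU(p+1,q)$. Thus $X^{n,0}$ is $\P_n(\C)$ and
$X^{0,n}$ is the ball. By a \emph{space form of signature $(p,q)$} we mean a
connected pseudo-K\"ahler manifold locally isomorphic to $X^{p,q}$;
completeness is not part of the definition. Up to a constant factor, these are
all the pseudo-K\"ahler metrics of constant non-zero holomorphic sectional
curvature \cite{BR}.

When $pq\neq0$ the Hopf--Rinow theorem is not available, and a compact space
form is not known in advance to be a quotient of $X$. It is called
\emph{Kleinian} if its developing map is injective, so that it is a quotient of
an open subset of $X$. The main theorem says that this subset is all of $X$.

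\begin{thm}\label{thm:1}
Let $\Gamma$ be a subgroup of $PU(p+1,q)$ which acts properly discontinuously,
with compact quotient, on a non-empty open subset $\Omega$ of $X^{p,q}$. Then
$\Omega=X^{p,q}$.

Hence a compact Kleinian space form of any signature is geodesically complete.
The same is true of any compact space form whose holonomy group acts properly
discontinuously on the image of the developing map.
\end{thm}

With no assumption on the developing map we have the following criterion, in
which $\cd$ denotes cohomological dimension over $\Q$.

\begin{thm}\label{thm:2}
Let $M$ be a compact space form of signature $(p,q)$. Then
$\cd\pi_1(M)\ge 2q$, with equality if and only if $M$ is geodesically complete.
\end{thm}

So, in a given signature, completeness depends only on the abstract fundamental
group. In particular it survives every deformation of the structure, however
large. The two theorems also allow results on compact quotients of $X$ to be
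applied to manifolds not assumed to be complete.

\begin{cor}\label{cor:1}
Let $M$ be a compact space form of signature $(p,q)$ which is Kleinian or has
$\cd\pi_1(M)\le2q$. Then $q$ is divisible by $2^p$, and by $24$ if $p\ge2$. In
real dimension at most $50$, the possible universal covers are exactly
$\P_n(\C)$, the ball, and the spaces $X^{1,2m}$.
\end{cor}

Compact Lorentz manifolds of constant curvature are complete, by theorems of
Carri\`ere \cite{Ca} and Klingler \cite{Kl}. Beyond the Lorentz case the
question has mostly been studied for Kleinian manifolds. Tholozan \cite{Th1}
treated flat Hermite--Lorentz manifolds and manifolds modelled on a simple group
of rank one. Diaf, Galiay and Hanounah \cite{DGH1} treated flat manifolds of
real signature $(2,2)$; see also \cite{DGH2,Ha}. In \cite{Ca,Kl,Th1,DGH1} the
isotropy group has real rank at most two. In Theorem~\ref{thm:1} its rank,
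$\min(p,q)$, is arbitrary.

From \cite{Ca,Th1} we take the idea that translates of a small ball degenerate
to linear pieces of the boundary. The difficulty is then to deal with holonomy
groups that are not Zariski dense, and this is where the symplectic form enters.
Since $[\omega]^n\neq0$, a certain Chern class cannot vanish, and this excludes
every holonomy group for which the argument would fail. Characteristic classes
have been used to obstruct compact quotients in \cite{KO,BL,Mo,Th2}.

Two limits should be stated. We do not prove that \emph{every} compact space
form is complete, and our results say nothing about the models with degenerate
Ricci tensor, such as the flat one.

In $\S$\ref{section:1} we exhibit the non-zero Chern class. In
$\S$\ref{section:2} we use it to restrict the holonomy group of an arbitrary
compact space form. Theorem~\ref{thm:1} is proved in $\S$\ref{section:3}, and
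Theorem~\ref{thm:2} and Corollary~\ref{cor:1} in $\S$\ref{section:4}.

\section{} \label{section:1}
The group $G$ is transitive on the unitary frames of $X$, so every holomorphic
isometry between connected open subsets of $X$ comes from $G$. A space form $M$
therefore has a holonomy representation $\pi_1(M)\to G$ and an equivariant
local isometry $D:\tM\to X$, the developing map. The space $X$ is geodesically
complete. It is also simply connected, being a vector bundle over $\P_p(\C)$.
Hence $M$ is geodesically complete if and only if $D$ is a covering map, in
which case $D$ is a diffeomorphism. For $q=0$ the metric is definite and both
theorems are immediate. We assume from now on that $q\ge1$.

Let $M$ be compact. The inverse image of its holonomy group in $SU(p+1,q)$ is
finitely generated. By Selberg's lemma it has a torsion-free subgroup of finite
index, and this subgroup embeds in $G$. So, after replacing $M$ by a finite
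cover, we may take the holonomy group $\Gamma$ to lie in $SU(p+1,q)$.

There is then a flat bundle $\cV=\tM\times_{\pi_1(M)}V$ on $M$, with a parallel
Hermitian form $h$. Choose any orthogonal splitting
\[
\cV=\cF_+\oplus\cF_-
\]
into a positive definite subbundle of rank $p+1$ and a negative definite
subbundle of rank $q$. We take Chern classes with real coefficients. Those of a
flat complex vector bundle then vanish in positive degree.

\begin{lem}\label{lem:chern}
The class $c_q(\cF_-)\in H^{2q}(M,\R)$ is not zero.
\end{lem}

\begin{pf}
The developing map defines a line subbundle $\cL\subset\cV$ on which $h$ is
positive. The curvature of the induced connection on $\cL$ is a non-zero
constant multiple of the K\"ahler form. So $x=c_1(\cL^*)$ satisfies $x^n\ne0$.

Consider the polynomials
\[
P_+(t)=\sum_i c_i(\cF_+)\,t^{p+1-i},\qquad P_-(t)=\sum_i c_i(\cF_-)\,t^{q-i}.
\]
Flatness of $\cV$ gives $P_+P_-=t^{n+1}$. The projection of $\cL$ to $\cF_+$ is
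injective, so $\cL^*\otimes\cF_+$ has a nowhere vanishing section. Its top Chern
class is $P_+(x)$, and so $P_+(x)=0$.

If $c_q(\cF_-)$ were zero we could write $P_-=tQ$ with $Q$ a polynomial. Then
$P_+Q=t^n$, and $x^n=P_+(x)Q(x)=0$, a contradiction.
\end{pf}

\section{} \label{section:2}
Keep the above notation; $M$ is any compact space form. Let $L$ be the identity
component, in the usual topology, of the real Zariski closure of $\Gamma$ in
$SU(p+1,q)$, and let $\l$ be its Lie algebra. A further finite cover arranges
that $\Gamma\subset L$, and does not change $L$. The word isotropic will always
mean totally isotropic.

\begin{lem}\label{lem:red}
The group $L$ preserves no non-zero isotropic subspace of $V$. Consequently $V$
is an orthogonal sum of irreducible $\l$-modules, and $L$ is reductive with
compact centre.
\end{lem}

\begin{pf}
Such a subspace would define a flat subbundle $\mathcal J\neq0$ of $\cV$. It
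meets $\cF_+$ trivially, so it projects injectively into $\cF_-$. Then
$c_q(\cF_-)$ is a multiple of the top Chern class of $\mathcal J$, which is zero.
This contradicts Lemma~\ref{lem:chern}.

For any submodule $U\subset V$, the submodule $U\cap U^\perp$ is isotropic, so
$V=U\oplus U^\perp$. Thus the faithful module $V$ is an orthogonal sum of
irreducible ones, and $\l$ is reductive. The centre of $L$ acts on each
irreducible summand by scalars. These have modulus one, since they preserve a
non-degenerate Hermitian form.
\end{pf}

Let $K$ be a maximal compact subgroup of $L$, let $\l=\k\oplus\p$ be the
corresponding Cartan decomposition, and let $\a$ be a maximal abelian subspace
of $\p$. Our aim is to show that the Weyl group of $(\l,\a)$ contains $-1$. The
irreducible root systems whose Weyl group does not contain $-1$ are $A_r$ with
$r\ge2$, $D_r$ with $r$ odd, and $E_6$. By the classification of real simple Lie
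algebras \cite[Ch.~X]{He}, these occur as restricted root systems precisely for
\begin{equation}\label{two:list}
\begin{array}{ll}
\mathfrak{sl}(m,\R),\ \mathfrak{sl}(m,\C),\ \mathfrak{sl}(m,\H) & (m\ge3),\\
\mathfrak{so}(m,m),\ \mathfrak{so}(2m,\C) & (m\ge5\ \hbox{odd}),\\
\mathfrak e_{6(6)},\ \mathfrak e_{6(-26)},\ \mathfrak e_6(\C). &
\end{array}
\end{equation}

We rule these out with Chern forms on the symmetric space $L/K$. The curvature
of its canonical connection is the $\k$-valued $2$-form
$\Theta(\xi,\eta)=-[\xi,\eta]$ on $\p$. For a complex $\k$-module $F$, let
$\Theta_F$ be $\frac{i}{2\pi}\Theta$ acting on $F$, and put
\[
P_F(t)=\det(t+\Theta_F),\qquad \ctop(F)=\det\Theta_F.
\]
The coefficients lie in the commutative algebra of complex forms of even degree
on $\p$. We need two facts.

First, if $f$ is an invariant polynomial on $\l$ without constant term, then
\begin{equation}\label{two:flat}
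f(\Theta)=0.
\end{equation}
Indeed, the principal $L$-bundle $L\times_KL$ over $L/K$ has two invariant
connections, the canonical one and a flat one. So $f(\Theta)$ is the differential
of an invariant form, and invariant forms on a symmetric space are closed.

Second, if $V=F_+\oplus F_-$ is a $K$-invariant orthogonal splitting into a
positive and a negative definite subspace, then
\begin{equation}\label{two:nonzero}
\ctop(F_-)\neq0.
\end{equation}
To see this, choose an equivariant map $\tM\to L/K$, which exists because $L/K$
is contractible. It pulls $L\times_KF_\pm$ back to a splitting
$\cV=\cF_+\oplus\cF_-$, and $\ctop(F_-)$ back to a representative of
$c_q(\cF_-)$. Now apply Lemma~\ref{lem:chern}.

\begin{lem}\label{lem:cases}
Suppose that an ideal $\s$ of $\l$ appears in \eqref{two:list}. Let $E$ be a
non-trivial irreducible complex $\s$-module with an invariant non-degenerate
Hermitian form. Let $E=E_+\oplus E_-$ be a $(\k\cap\s)$-invariant orthogonal
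splitting into a positive and a negative definite subspace. Then
$\ctop(E_+)=\ctop(E_-)=0$.
\end{lem}

\begin{pf}
Let $N>0$ be the total dimension of the weight spaces of $\a\cap\s$ in $E$ with
non-zero weight. The Hermitian form pairs opposite weights. So the weights which
are positive on a generic element of $\a\cap\s$ contribute an isotropic subspace
of dimension $N/2$. This subspace projects injectively to both $E_+$ and $E_-$.
Hence
\begin{equation}\label{two:bound}
2\dim E_\pm\ge N>0.
\end{equation}

Suppose first that $\s$ is complex, or is $\mathfrak{sl}(m,\H)$ or
$\mathfrak e_{6(-26)}$. Then every invariant polynomial on $\k\cap\s$ is the
restriction of an invariant polynomial on $\s$. This is clear for complex $\s$.
It is classical for the other two cases, where the complexified pairs are
$(\mathfrak{sl}_{2m},\mathfrak{sp}_{2m})$ and $(\mathfrak e_6,\mathfrak f_4)$
\cite[Ch.~XI]{GHV}. Since $E_\pm\ne0$, the result follows from \eqref{two:flat}.

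The remaining algebras are split. For them $E$ is isomorphic to its complex
conjugate, so the Hermitian form makes $E$ self-dual. Let $\varpi$ be its highest
weight. The number $N$ is at least the size of the Weyl orbit of any non-zero
weight of $E$.

Let $\s=\mathfrak{sl}(m,\R)$. The invariant polynomials on $\mathfrak{so}(m)$ are
generated by restrictions from $\s$ together with, for even $m$, the Pfaffian,
whose square is such a restriction. By \eqref{two:flat}, a homogeneous invariant
of positive degree vanishes on $\Theta$ unless its degree is $m/2$. The orbit of
$\varpi$ has more than $m$ elements unless $\varpi$ is a multiple of the highest
weight of $\C^m$ or of its dual. Self-duality excludes this, as $m\ge3$. So
$\dim E_\pm>m/2$ by \eqref{two:bound}, and both forms vanish.

Let $\s=\mathfrak{so}(m,m)$ with $m$ odd. If $E$ is the standard module, then
$\k\cap\s$ acts on $E_\pm\cong\C^m$ by skew-symmetric matrices of odd size, whose
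determinant is zero. In general, self-duality says that the last coordinate of
$\varpi$ is $0$, so all its coordinates are integers. If $E$ is not the standard
module, it has a weight with exactly $s$ non-zero coordinates for some
$2\le s\le m-1$. This weight is $\varpi$ itself, unless $\varpi=(a,0,\dots,0)$
with $a\ge2$, when we take $(a-1,1,0,\dots,0)$. Therefore
\[
N\ge 2^s\binom ms\ge 2m(m-1)>m^2=\dim(\p\cap\s).
\]
By \eqref{two:bound}, $\ctop(E_\pm)$ is a form on $\p\cap\s$ whose degree exceeds
the dimension, so it vanishes.

Finally let $\s=\mathfrak e_{6(6)}$. The orbit of $\varpi$ has at least $72$
elements unless $\varpi$ is a multiple of one of the two minuscule weights. These
are exchanged by duality, so $N\ge72$. As $\dim(\p\cap\s)=42$, we conclude as in
the previous case.
\end{pf}

\begin{lem}\label{lem:weyl}
Some element of $K$ acts on $\a$ as $-1$.
\end{lem}

\begin{pf}
The centre of $L$ is compact, so $\a$ lies in the semisimple part of $\l$. If the
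lemma fails, then $\l=\s\oplus\l'$ with $\s$ in the list \eqref{two:list}. Using
Lemma~\ref{lem:red}, choose an irreducible orthogonal summand $U$ of $V$ on which
$\s$ acts non-trivially. Write $U=E\otimes E'$, with $E$ an irreducible
$\s$-module and $E'$ an irreducible $\l'$-module.

The module $U$ is isomorphic to its conjugate dual, and hence so are $E$ and
$E'$. By Schur's lemma they carry invariant Hermitian forms whose product is
$h|_U$. Split them orthogonally into definite parts, $E=E_+\oplus E_-$ and
$E'=E'_+\oplus E'_-$, invariantly under $\k$. Then
\[
U_-=(E_+\otimes E'_-)\oplus(E_-\otimes E'_+)
\]
is a maximal negative subspace of $U$. It is invariant under the connected group
$K$. We may therefore choose $F_-$ in \eqref{two:nonzero} to have $U_-$ as a
direct summand.

By Lemma~\ref{lem:cases}, $P_{E_\pm}(t)=tQ_\pm(t)$ for some polynomials $Q_\pm$.
For square matrices $A$ and $B$ over a commutative ring one has
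$\det(A\otimes1+1\otimes B)=\det P(B)$, where $P(t)=\det(t+A)$. Hence
\[
\ctop(E_\pm\otimes E'_\mp)=\det P_{E_\pm}(\Theta_{E'_\mp})
=\ctop(E'_\mp)\,\det Q_\pm(\Theta_{E'_\mp}).
\]
So $\ctop(F_-)$ is a multiple of $\ctop(E'_+)\,\ctop(E'_-)=\ctop(E')$. This form
vanishes by \eqref{two:flat}, because $E'$ is a module for the whole of $\l'$.
That contradicts \eqref{two:nonzero}.
\end{pf}

\section{} \label{section:3}
We now prove Theorem~\ref{thm:1}. Replace $\Omega$ by one of its connected
components and $\Gamma$ by the stabiliser of that component. The quotient is
still compact, and $\Gamma$ is now finitely generated. It is discrete, since it
acts properly discontinuously. As in $\S$\ref{section:1}, we may pass to a
subgroup of finite index and suppose that $\Gamma$ is a torsion-free subgroup of
$SU(p+1,q)$. Then $\Gamma\backslash\Omega$ is a compact space form with holonomy
group $\Gamma$. So we may also suppose that $\Gamma\subset L$, with $L$ as in
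$\S$\ref{section:2}.

Let $S=\{z\in V\mid h(z,z)=1\}$ and let $\widehat\Omega\subset S$ be the inverse
image of $\Omega$. There is a compact set $C\subset\widehat\Omega$ with
$\Gamma C=\widehat\Omega$. We assume that $\Omega\ne X$ and derive a
contradiction.

It is convenient to record limits of elements of $\Gamma$ as linear relations,
using the compactification of the unitary group by maximal isotropic subspaces
(compare \cite{GGKW}). Identify $\gamma\in\Gamma$ with its graph
$\{(v,\gamma v)\}$. Let $\overline\Gamma$ be the closure of $\Gamma$ in the
Grassmannian of $(n+1)$-dimensional subspaces of $V\oplus V$. It is compact, and
it is stable under the action of $\Gamma$ on the first factor. If
$\gamma_i\to\Lambda\in\overline\Gamma$, then $(v,w)$ belongs to $\Lambda$ exactly
when there are vectors $v_i\to v$ with $\gamma_iv_i\to w$. In that case
$h(v,v)=h(w,w)$.

Each $\Lambda\in\overline\Gamma$ is its own orthogonal for the form
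$h\oplus(-h)$. Define
\[
I(\Lambda)=\{w\in V\mid (0,w)\in\Lambda\}.
\]
This is the orthogonal of the projection of $\Lambda$ to the second factor. So
$I(\Lambda)$ is isotropic, and $\Lambda$ projects onto $I(\Lambda)^\perp$.

If $I(\Lambda)=0$, then $\Lambda$ is a graph, and it lies in $\Gamma$ by
discreteness. If $I(\Lambda)\neq0$, then $\Lambda$ is a limit of pairwise
distinct elements of $\Gamma$. Proper discontinuity then gives
\begin{equation}\label{three:proper}
I(\Lambda)\ne0,\quad (v,w)\in\Lambda,\quad v\in\widehat\Omega
\qquad\Longrightarrow\qquad w\in S\setminus\widehat\Omega.
\end{equation}
Call $\Lambda$ \emph{escaping} if $I(\Lambda)\ne0$ and $\Lambda$ contains a pair
$(v,w)$ with $v\in\widehat\Omega$.

Escaping relations exist. Since $X$ is connected, $\widehat\Omega$ has a boundary
point $w$ in $S$. Write $w=\lim\gamma_iv_i$ with $v_i\in C$. Along a subsequence,
$v_i\to v\in C$ and $\gamma_i\to\Lambda$, so $(v,w)\in\Lambda$. As
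$w\notin\widehat\Omega$, the relation $\Lambda$ is not in $\Gamma$, and so it is
escaping.

Fix an escaping relation $\Lambda_0$ for which $I=I(\Lambda_0)$ has the largest
possible dimension. Fix also a sequence $\gamma_i\to\Lambda_0$ in $\Gamma$.

\begin{lem}\label{lem:leaf}
The subspace $I^\perp$ does not meet $\widehat\Omega$.
\end{lem}

\begin{pf}
Put $S_I=S\cap I^\perp$. It fibres, with affine spaces as fibres, over the set of
vectors of norm $1$ in the non-degenerate Hermitian space $I^\perp/I$. That set
is the product of an odd-dimensional sphere and a vector space. So $S_I$ is
connected.

Let $B$ be the set of $w\in S_I$ for which there exist
$\Lambda\in\overline\Gamma$ and $v\in\widehat\Omega$ with
\[
I(\Lambda)=I\qquad\hbox{and}\qquad(v,w)\in\Lambda.
\]
The relation $\Lambda_0$ shows that $B$ is not empty. By \eqref{three:proper},
$B$ does not meet $\widehat\Omega$. It therefore suffices to show that $B$ is
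open and closed in $S_I$.

Let $w\in B$, with $\Lambda$ and $v$ as above. The projection
$\Lambda\to I^\perp$ is a linear surjection. So each $w'\in S_I$ near $w$ belongs
to a pair $(v',w')\in\Lambda$ with $v'$ near $v$. Since $h(v',v')=1$, we have
$v'\in\widehat\Omega$. Thus $B$ is open.

Now let $w_m\in B$ converge to $w\in S_I$, with corresponding $\Lambda_m$ and
$v_m$. Acting by $\Gamma$ on the first factor changes neither $w_m$ nor
$I(\Lambda_m)$. So we may suppose that $v_m\in C$. Along a subsequence,
$v_m\to v\in C$ and $\Lambda_m\to\Lambda\in\overline\Gamma$. Then
$(v,w)\in\Lambda$ and $I(\Lambda)\supset I$, so $\Lambda$ is escaping. The
maximality of $\dim I$ forces $I(\Lambda)=I$. Hence $w\in B$, and $B$ is closed.
\end{pf}

\begin{lem}\label{lem:opposite}
There is an element $\gamma\in\Gamma$ with $V=I\oplus\gamma I^\perp$.
\end{lem}

\begin{pf}
Use the Cartan decomposition of $L$ to write $\gamma_i=k_i\exp(H_i)k_i'$, with
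$k_i,k_i'\in K$ and $H_i\in\a$. Pass to a subsequence along which $k_i\to k$,
the $k_i'$ converge, and $\chi(H_i)$ has a limit in $[-\infty,+\infty]$ for every
weight $\chi$ of $\a$ in $V$. Write
\[
V=V_+\oplus V_0\oplus V_-,
\]
where the three terms are the sums of the weight spaces for which this limit is
$+\infty$, finite, and $-\infty$ respectively.

The graph of $\exp H_i$ converges to the sum of $0\oplus V_+$, the graph of an
automorphism of $V_0$, and $V_-\oplus0$. Hence $I=kV_+$. Since $h$ pairs opposite
weights, $V_\pm^\perp=V_\pm\oplus V_0$.

By Lemma~\ref{lem:weyl} there is an element $k_0\in K$ acting on $\a$ as $-1$. It
maps $V_+$ onto $V_-$. So $g=kk_0k^{-1}\in L$ satisfies
\[
I\oplus gI^\perp=kV_+\oplus k(V_-\oplus V_0)=V.
\]
The condition $V=I\oplus gI^\perp$ is Zariski open in $g$, and the Zariski
closure of $\Gamma$ contains $L$. So the condition holds for some element of
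$\Gamma$.
\end{pf}

Take $\gamma$ as in Lemma~\ref{lem:opposite} and put $W=\gamma I^\perp$. By
Lemma~\ref{lem:leaf} and the invariance of $\widehat\Omega$,
\begin{equation}\label{three:miss}
W\cap\widehat\Omega=\emptyset.
\end{equation}
Choose $(v,w)\in\Lambda_0$ with $v\in\widehat\Omega$. Since $\Lambda_0$ contains
$0\oplus I$ and $V=I\oplus W$, we may alter $w$ by an element of $I$ so that
$w\in W$. For the same reason, $\Lambda_0$ and $V\oplus W$ together span
$V\oplus V$.

A transverse intersection of linear subspaces varies continuously. So $(v,w)$ is
a limit of points in the intersections of $V\oplus W$ with the graphs of the
$\gamma_i$. In other words, there are vectors $v_i\to v$ with $\gamma_iv_i\in W$.
After rescaling them by factors tending to $1$, we have $v_i\in\widehat\Omega$
for large $i$. Then $\gamma_iv_i\in W\cap\widehat\Omega$, which contradicts
\eqref{three:miss}. Hence $\Omega=X$.

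It remains to deduce the statements about manifolds. Let $M$ be a compact space
form whose holonomy group $\Gamma$ acts properly discontinuously on the open set
$\Omega=D(\tM)$. This is the case if $D$ is injective, since the action is then
conjugate to that of the deck group. The quotient $\Gamma\backslash\Omega$ is a
continuous image of $M$, so it is compact. By what has just been proved,
$\Omega=X$.

As the action is proper, $X$ carries a $\Gamma$-invariant Riemannian metric. Its
pull-back to $\tM$ descends to the compact manifold $M$, and so is complete. A
local isometry from a complete Riemannian manifold to a connected one is a
covering. So $D$ is a covering, and the proof of Theorem~\ref{thm:1} is finished.

\begin{rem}
Theorem~\ref{thm:1} implies its quaternionic analogue. The space of positive
lines in a quaternionic Hermitian space of signature $(p+1,q)$ is the base of an
$Sp(p+1,q)$-equivariant fibration with total space $X^{2p+1,2q}$ and fibre
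$\P_1(\C)$. One applies the theorem to the inverse image of the given open set.
\end{rem}

\section{} \label{section:4}
We turn to Theorem~\ref{thm:2}. Here $M$ is any compact space form. Write vectors
of $V$ as $z=(u,w)\in\C^{p+1}\oplus\C^q$, so that $h(z,z)=|u|^2-|w|^2$. The
subspace $X_0=\{w=0\}$ of $X$ is a copy of $\P_p(\C)$. Put $T=D^{-1}(X_0)$, a
closed subset of $\tM$ on which $D$ is a local diffeomorphism into $X_0$.

The next lemma adapts the familiar estimate by which a complete spacelike
submanifold of maximal dimension is shown to be a graph. We apply it to a
distribution instead of a submanifold.

\begin{lem}\label{lem:retract}
The manifold $\tM$ is diffeomorphic to a vector bundle of real rank $2q$ over
$T$. In particular $T$ is a connected manifold of real dimension $2p$. It is
compact if and only if $M$ is geodesically complete.
\end{lem}

\begin{pf}
Let $g$ be the pseudo-K\"ahler metric. Choose a subbundle $\cN\subset TM$ of real
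rank $2q$ on which $g$ is negative definite. Choose also a Riemannian metric
$g_0$ on $M$ which equals $-g$ on $\cN$. Lift both to $\tM$, where $g_0$ is
complete.

Consider the principal circle bundle
\[
\widehat M=\{(m,z)\in\tM\times V\mid h(z,z)=1,\ [z]=D(m)\}
\]
over $\tM$, with the connection whose horizontal vectors satisfy $h(dz,z)=0$. We
regard $u$ and $w$ as functions on $\widehat M$. Let $\widehat\cN$ be the
horizontal lift of $\cN$. For $\xi\in\widehat\cN$, with projection $\xi'$ to
$\tM$, we have
\begin{equation}\label{four:est}
|dw(\xi)|^2=|du(\xi)|^2-g(\xi',\xi')\ge g_0(\xi',\xi').
\end{equation}
So $dw$ maps $\widehat\cN$ isomorphically onto $\C^q$ at each point.

By \eqref{four:est}, a lift of a path in $\C^q$ which is tangent to $\widehat\cN$
projects to a path in $\tM$ of no greater length. Since $g_0$ is complete and
$\widehat M\to\tM$ is proper, such a lift exists along the whole path, from any
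initial point.

Put $\widehat T=w^{-1}(0)$. For $\tau\in\widehat T$ and $y\in\C^q$, let
$\Phi(\tau,y)$ be the end point of the lift of the segment $[0,y]$ which starts
at $\tau$. Then
\[
\Phi:\widehat T\times\C^q\longrightarrow\widehat M
\]
is a diffeomorphism, whose inverse is found by lifting the segments backwards.
It is equivariant for the diagonal action of the circle. Dividing by the circle
identifies $\tM$ with the vector bundle $\widehat T\times_{S^1}\C^q$ over $T$.

If $T$ is compact, then so is each set $\{|w|\le R\}$ in $\widehat M$. So $D$ is
a proper local diffeomorphism, and hence a covering. Conversely, if $M$ is
complete then $D$ is a diffeomorphism, and $T\cong X_0$ is compact.
\end{pf}

Put $\pi=\pi_1(M)$. For a $\Q[\pi]$-module $A$ we have the Cartan--Leray spectral
sequence
\[
E_2^{a,b}=H^a\bigl(\pi,H^b(\tM,A)\bigr)\Longrightarrow H^{a+b}(M,A).
\]
Take $A=\Q$. Since $H^{2n}(M,\Q)\neq0$, some term $E_2^{a,b}$ with $a+b=2n$ is
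non-zero. By Lemma~\ref{lem:retract}, $\tM$ has the homotopy type of $T$. So
$b\le2p$ and $a\ge2q$, which gives $\cd\pi\ge2q$.

If $M$ is not complete, then $T$ is a connected non-compact manifold, and so
$H^{2p}(T,\Q)=0$. In this case $b<2p$, and $\cd\pi>2q$.

If $M$ is complete, we use the argument of Kobayashi \cite[\S5]{Ko}. The group
$\pi$ is now a discrete subgroup of $G$. It acts properly on the contractible
Riemannian symmetric space of $G$, so $d=\cd\pi$ is finite. Choose $A$ with
$H^d(\pi,A)\neq0$. As $G$ is connected and $X$ retracts onto $\P_p(\C)$, the
module $H^{2p}(X,A)$ is isomorphic to $A$. So the corner term $E_2^{d,2p}$ is
non-zero, and it survives to $E_\infty$. Therefore $d+2p\le2n$, that is,
$d\le2q$. This proves Theorem~\ref{thm:2}.

\medskip

Finally we prove Corollary~\ref{cor:1}. By Theorem~\ref{thm:1} or
Theorem~\ref{thm:2}, $M$ is a compact quotient of $X^{p,q}$. The divisibility
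statements are trivial if $pq=0$. For $p,q\ge1$, Kassel, Morita and Tholozan
\cite[Theorem~1.6(2)]{KMT} prove that $X^{p,q}$ can have a compact quotient only
if $q$ is divisible by
\[
\prod_{\ell\ \mathrm{prime},\ \ell\le p+1}\ell^{\,\xi_\ell},\qquad
\xi_\ell=\max\{r+v_\ell(r)\mid 1\le r\le p/(\ell-1)\}.
\]
Here $r$ runs over integers and $v_\ell$ is the $\ell$-adic valuation. We always
have $\xi_2\ge p$. For $p\ge2$ we also have $\xi_2\ge3$ and $\xi_3\ge1$. This
gives the two divisibility statements.

If $p\ge2$ and $q\ge1$, it follows that $n\ge26$. So in real dimension at most
$50$ the signature is $(n,0)$, $(0,n)$ or $(1,2m)$. Each of these occurs. The
first gives $\P_n(\C)$, and the second the compact ball quotients. For the third,
the subgroup $Sp(1,m)$ of $SU(2,2m)$ acts transitively on $X^{1,2m}$ with compact
isotropy group, so its torsion-free cocompact lattices give compact quotients
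\cite{Ko}.

\bigskip
\noindent{\bf References}
\renewcommand{\section}[2]{}
\end{document}
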